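\documentclass[conference]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal Alphabet Size for the\\ Joint Range of $f$-divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Divergences and their comparison}

An inequality between $f$-divergences \cite{Csiszar,Morimoto,AliSilvey} is a
statement about their joint range, that is, about the values that they can take
simultaneously. If every point of the joint range is attained by distributions
on $n$ points, then any such inequality, linear or not, can be decided on an
$n$-point alphabet. The subject of this paper is the smallest $n$ with this
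property.

By a \emph{generator} we mean a convex function
$f:(0,\infty)\to\mathbb{R}$ with $f(1)=0$. Put $f^{\ast}(t)=tf(1/t)$, and let
$f(0)$ and $f^{\ast}(0)$ be the limits at zero. The \emph{perspective} of $f$ is
the function on $[0,\infty)^{2}$ given by $F(p,q)=qf(p/q)$ for $p,q>0$ and by
\[
F(0,q)=qf(0),\qquad F(p,0)=pf^{\ast}(0),
\]
where $0\cdot\infty=0$. It is convex and positively homogeneous, and
$s\mapsto F(s,1-s)$ maps $[0,1]$ continuously into $(-\infty,\infty]$. If $P$
and $Q$ have densities $p$ and $q$ with respect to $\mu$, then
\[
D_{f}(P,Q)=\int F(p,q)\,d\mu .
\]
This number lies between $0$ and $f(0)+f^{\ast}(0)$, and it equals
$D_{f^{\ast}}(Q,P)$; see \cite{LieseVajda}.

\begin{example}
The power divergence $D_{\alpha}$ of order $\alpha\in\mathbb{R}$ has the
generator $\phi_{\alpha}$ determined by
\[
\phi_{\alpha}''(t)=t^{\alpha-2},\qquad \phi_{\alpha}(1)=\phi_{\alpha}'(1)=0 .
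\]
Up to constant factors, the orders $1$, $1/2$, $2$ and $-1$ give information
divergence, squared Hellinger distance and the two $\chi^{2}$-divergences.
\end{example}

\begin{example}
\label{ex:triangle}
A substitute for the triangle inequality bounds $D_{f}(P,R)$ in terms of
$D_{g}(P,Q)$ and $D_{h}(Q,R)$; see \cite{Mironov} for R\'enyi divergences. The
relevant joint range then involves three distributions, and the pattern of
comparisons is a triangle.
\end{example}

Harremo\"es and Vajda \cite{HV2010,HV2011} proved that the joint range of two
$f$-divergences is attained on four points. They observed that two points are
too few for total variation and Jensen--Shannon divergence. They also remarked
in \cite{HV2010} that they knew of no pair for which the set obtained from three
points is not convex. Guntuboyina, Saha and Schiebinger
\cite[Theorem~4.1]{GSS} extended the four-point theorem by showing that $m+2$
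points suffice for $m$ divergences, and this is still the bound quoted in the
recent paper \cite{Sason2026}. Their Theorem~2.1 uses one point less, and they
argue that it is tight. That theorem, however, gives only the extreme value of
one divergence under one-sided constraints on the others, and for minimization
it requires the constrained divergences to be bounded. A particular problem
with three distributions is reduced to a binary alphabet in \cite{Sason2016}.

We shall prove that the whole joint range of any $m$ divergences is attained on
$m+1$ points, and that this is optimal for every $m$. In particular, three
points suffice for every pair. This is the case $k=2$ of a theorem on $m$
divergences among $k$ distributions. If the pattern of comparisons is a
connected graph with $b$ blocks, then
\[
m+k-b
\]
points suffice (Theorem~\ref{th:upper}), and this number is optimal for every
graph without bridges (Theorem~\ref{th:lower}). Finally we show that $m$ power
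divergences need exactly $\lceil m/2\rceil+1$ points, that no linearly
independent family needs fewer, and that every size between this one and $m+1$
occurs (Theorem~\ref{th:power}).

\section{Joint range of several $f$-divergences}

We first describe which distributions are compared with which.

\begin{definition}
A \emph{comparison graph} $G$ is a finite connected graph, possibly with
parallel edges but without loops. It has a set $V$ of $k\geq2$ vertices and $m$
edges. Each edge $e$ is given a direction and a generator $f_{e}$. A
\emph{system} is a family $(P_{v})_{v\in V}$ of probability measures on a common
measurable space. Its \emph{divergence vector} $y$ has the coordinate
$y_{e}=D_{f_{e}}(P_{u},P_{v})$ for the edge $e$ from $u$ to $v$. The \emph{joint
range} is the set of divergence vectors that lie in $\mathbb{R}^{m}$. A vector
is \emph{$n$-achievable} if it is the divergence vector of a system on $n$
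points. We write $N(G,f)$ for the least $n$ such that every point of the joint
range is $n$-achievable, and $N(G)$ for the supremum of $N(G,f)$ over all
choices of generators.
\end{definition}

The directions do not affect $N(G)$, because reversing an edge amounts to
replacing $f_{e}$ by $f_{e}^{\ast}$. A \emph{block} of $G$ is a maximal
connected subgraph without a cut vertex, and a \emph{bridge} is a block that
consists of a single edge. The blocks can be listed as $B_{1},\dots,B_{b}$ so
that each block after the first meets the union of its predecessors in exactly
one vertex \cite[Ch.~3]{Diestel}. If $B_{i}$ has $k_{i}$ vertices and $m_{i}$
edges, then $\sum_{i}(k_{i}-1)=k-1$. With $n_{i}=m_{i}+k_{i}-1$ we therefore
have
\begin{equation}
1+\sum_{i=1}^{b}(n_{i}-1)=m+k-b. \label{eq:count}
\end{equation}
Two distributions compared by $m$ divergences correspond to $m$ parallel edges,
so that $k=2$ and $b=1$.

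For $p\in[0,\infty)^{V}$ and an edge $e$ from $u$ to $v$, let $F_{e}(p)$ be the
perspective of $f_{e}$ evaluated at $(p_{u},p_{v})$. When all these values are
finite, put
\[
\gamma(p)=\bigl(p,(F_{e}(p))_{e}\bigr)\in\mathbb{R}^{k+m}.
\]
A system on $n$ points is described by its \emph{columns}
$p^{j}=(P_{v}(j))_{v\in V}$. It has the divergence vector $y\in\mathbb{R}^{m}$
exactly when
\begin{equation}
\sum_{j=1}^{n}\gamma(p^{j})=(\mathbf{1},y), \label{eq:columns}
\end{equation}
where $\mathbf{1}$ is the vector of $k$ ones. By homogeneity, $y$ is
$n$-achievable whenever $(\mathbf{1},y)$ is a nonnegative combination of $n$
values of $\gamma$. Let $\Delta$ be the convex set of those $p$ with
$\sum_{v}p_{v}=1$ at which $\gamma$ is defined.

\begin{lemma}
\label{lem:cone}
A vector $y$ is in the joint range if and only if $(\mathbf{1},y)$ is a finite
nonnegative combination of points of $\gamma(\Delta)$. In particular the joint
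range is convex. Moreover, $\gamma$ is continuous along every segment in
$\Delta$.
\end{lemma}

\begin{IEEEproof}
Sufficiency follows from (\ref{eq:columns}). Conversely, let a system have the
divergence vector $y\in\mathbb{R}^{m}$, and let $p$ be its vector of densities
with respect to $\mu=\sum_{v}P_{v}$. Each $F_{e}(p)$ is bounded below and has a
finite integral. Hence $p\in\Delta$ almost everywhere, and $\gamma(p)$ is
integrable with mean $(\mathbf{1},y)/k$ under $\mu/k$.

We now use the classical fact \cite{Richter} that the mean of an integrable
random vector with values in $S\subseteq\mathbb{R}^{d}$ lies in the convex hull
of $S$; no closure is needed. Indeed, otherwise $S$ lies on one side of a
hyperplane through the mean. The random vector then lies in this hyperplane
almost surely, and induction on $d$ applies.

Along a segment in $\Delta$, the pair $(p_{u},p_{v})$ moves on a segment in
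$[0,\infty)^{2}$. If the latter contains the origin, then $F_{e}$ is linear on
it. Otherwise continuity follows from $F_{e}(p)=(p_{u}+p_{v})F(s,1-s)$, where
$F$ is the perspective of $f_{e}$ and $s=p_{u}/(p_{u}+p_{v})$.
\end{IEEEproof}

The next lemma is Fenchel's refinement of Carath\'eodory's theorem for connected
sets \cite{Fenchel,Eggleston}, which is a standard tool for moment problems
\cite{diDio}. We include a proof because Section~\ref{sec:power} needs the
supporting functional. In \cite{HV2010} connectedness is used for the planar set
of $2$-achievable points. The saving here comes from using it for the graph of
the generators instead.

\begin{lemma}
\label{lem:sweep}
Let $d\geq2$, and let $\Gamma$ be a continuous map from $[s_{0},s_{1}]$ into an
affine hyperplane of $\mathbb{R}^{d}$ that does not contain $0$. Let $z$ be a
nonnegative combination of values of $\Gamma$. Then there exist
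$s^{\ast}\in[s_{0},s_{1}]$ and a linear functional $h\neq0$ such that
$h\circ\Gamma\geq0$ on $[s_{0},s^{\ast}]$, and such that $z$ is a nonnegative
combination of at most $d-1$ points $\Gamma(s)$ with $s\leq s^{\ast}$ and
$h(\Gamma(s))=0$.
\end{lemma}

\begin{IEEEproof}
Let $K_{s}$ be the convex cone generated by $\Gamma([s_{0},s])$, and let
$s^{\ast}$ be the infimum of those $s$ for which $z\in K_{s}$. By
Carath\'eodory's theorem for cones, each of the corresponding representations of
$z$ can be taken to have $d$ terms. The sum of the weights is determined by $z$,
so compactness gives $z\in K_{s^{\ast}}$.

The point $z$ is not interior to $K_{s^{\ast}}$. If $s^{\ast}=s_{0}$, this holds
because the cone is a ray. If $s^{\ast}>s_{0}$, then
$\bigcup_{s<s^{\ast}}K_{s}$ is a convex set whose closure contains
$K_{s^{\ast}}$. This set therefore contains the interior of $K_{s^{\ast}}$, but
it does not contain $z$.

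Hence there is a functional $h\neq0$ with $h\geq0$ on $K_{s^{\ast}}$ and
$h(z)=0$. In a representation of $z$ by points of $\Gamma([s_{0},s^{\ast}])$,
every point with positive weight lies in the kernel of $h$. The kernel has
dimension $d-1$, so Carath\'eodory's theorem for cones reduces the number of
terms to $d-1$.
\end{IEEEproof}

Blocks will be joined by a finite version of the usual gluing of couplings.

\begin{lemma}
\label{lem:glue}
Let $V\cap V'=\{c\}$. Given a system indexed by $V$ on $n$ points and a system
indexed by $V'$ on $n'$ points, there is a system indexed by $V\cup V'$ on
$n+n'-1$ points that reproduces all $f$-divergences within $V$ and within $V'$.
\end{lemma}

\begin{IEEEproof}
Let the columns be $p^{i}$ and $q^{j}$, and put $I=\{i:p_{c}^{i}>0\}$ and
$J=\{j:q_{c}^{j}>0\}$. Divide $[0,1]$ into intervals of lengths $p_{c}^{i}$,
$i\in I$, and also into intervals of lengths $q_{c}^{j}$, $j\in J$. Let
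$\rho_{ij}$ be the length of the overlap of the intervals labelled $i$ and $j$.
At most $|I|+|J|-1$ of these lengths are positive.

For each positive $\rho_{ij}$ form the column that equals
$\rho_{ij}p^{i}/p_{c}^{i}$ on $V$ and $\rho_{ij}q^{j}/q_{c}^{j}$ on $V'$. The
two prescriptions agree at $c$. Add the columns $p^{i}$, $i\notin I$, and
$q^{j}$, $j\notin J$, extended by zeros. There are at most $n+n'-1$ columns in
total. On $V$, and likewise on $V'$, each original column has only been split
into proportional parts. By homogeneity this preserves total masses and
divergences.
\end{IEEEproof}

\begin{theorem}
\label{th:upper}
For any comparison graph and any generators, every point of the joint range is
$(m+k-b)$-achievable. In particular, the joint range of any $m$ divergences
between two distributions is attained on $m+1$ points.
\end{theorem}

\begin{IEEEproof}
Let $y$ be in the joint range. By Lemma~\ref{lem:cone}, $(\mathbf{1},y)$ is a
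nonnegative combination of finitely many points $\gamma(p)$ with $p\in\Delta$.
Join these points $p$ by a polygonal path in $\Delta$, and let $\Gamma$ be the
composition of the path with $\gamma$. Then $\Gamma$ is continuous, and its
first $k$ coordinates sum to $1$. Lemma~\ref{lem:sweep} with $d=k+m$ shows that
$y$ is $(m+k-1)$-achievable.

Now apply this conclusion to each block. The coordinates of $y$ that belong to
$B_{i}$ are realized on $n_{i}$ points. Joining the resulting systems one at a
time by Lemma~\ref{lem:glue} gives a system whose size is (\ref{eq:count}).
\end{IEEEproof}

\begin{remark}
For a pair of divergences between two distributions, the set of $3$-achievable
points is thus the whole joint range, and so it is always convex. This answers
the question left open in \cite{HV2010}. The decomposition into two binary pairs
proved there also follows. Suppose that the three columns span $\mathbb{R}^{2}$,
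since otherwise $P=Q$, and discard zero columns. The vectors $\xi\geq0$ with
$\sum_{j}\xi_{j}p^{j}=(1,1)$ form a point or a segment. Its endpoints have at
most two nonzero entries, and the divergences are linear in $\xi$.
\end{remark}

Infinite values cannot always be reproduced on a finite alphabet. For instance,
$D_{1}<\infty=D_{2}$ is possible on a countable set but not on a finite one. For
optimization problems this does no harm.

\begin{corollary}
\label{cor:opt}
Consider the supremum or the infimum of one of the $m$ divergences, subject to
constraints on the others, each of the form $D\leq a$, $D\geq a$ or $D=a$ with
$a$ real. Its value does not change if the systems are restricted to $m+k-b$
points.
\end{corollary}

\begin{IEEEproof}
Let a feasible system have the divergence vector $y\in[0,\infty]^{m}$, and let
$M$ exceed all constants in the constraints. For each $e$ with $y_{e}=\infty$,
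replace $f_{e}$ by the generator that equals $f_{e}$ on $[1/L,L]$ and follows
supporting lines of $f_{e}$ outside this interval. The new divergences are
finite. Their perspectives increase to the old ones as $L\to\infty$, so by
monotone convergence the new divergences exceed $M$ for large $L$.

Apply Theorem~\ref{th:upper} to the modified generators, and then return to the
original ones. We obtain a system on $m+k-b$ points that reproduces the finite
coordinates of $y$ and whose other divergences exceed $M$. It is feasible, and
since $M$ can be arbitrarily large, the claim follows.
\end{IEEEproof}

For $k=2$ this removes the boundedness hypothesis from
\cite[Theorem~2.1]{GSS}, and it allows the three kinds of constraint to be
mixed.

\section{Optimality of the bound}

To prove a lower bound we need divergence values that determine the system. For
a single block they will come from the equality case of an inequality of
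H\"older type, similar to the weak triangle inequality in \cite{Mironov}.

We use the $st$-numbering theorem \cite{LEC}: if $e_{0}$ is an edge of a block
with $k$ vertices, then the vertices can be numbered $1,\dots,k$ so that $e_{0}$
joins $1$ and $k$, and every other vertex has both a smaller and a larger
neighbor. For $k=2$ this is trivial.

\begin{lemma}
\label{lem:rigid}
Assume that $G$ is a single block with $m\geq2$ edges, and put $n=m+k-1$. Let
$c$ be a vertex and let $w$ be a probability vector with $n$ positive entries.
Then there are smooth generators with $f_{e}''>0$ and a system with pairwise
nonproportional columns $p^{1},\dots,p^{n}\in(0,\infty)^{V}$, where
$p_{c}^{j}=w_{j}$, that has the following property. In any finite system with
the same divergence vector, each nonzero column is a multiple of some $p^{j}$,
and the columns that are multiples of $p^{j}$ sum to $p^{j}$.
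\end{lemma}

\begin{IEEEproof}
Fix an edge $e_{0}$ and number the vertices as above. We may assume that an edge
$e$ joining $u<v$ stands for $D_{f_{e}}(P_{v},P_{u})$, and we write $e=uv$.
Every edge $e\neq e_{0}$ can be extended downwards and upwards to an increasing
path $\pi_{e}$ from $1$ to $k$, which does not use $e_{0}$. Every vertex has
degree at least two, so it lies on one of these paths.

\emph{An inequality along paths.} For $u<v$, $\beta>k$ and
$p\in(0,\infty)^{V}$ put
\begin{align*}
a_{uv}(\beta)&=\frac{1}{\beta-v}-\frac{1}{\beta-u}>0,\\
M_{uv}^{\beta}(p)&=p_{u}\left(p_{v}/p_{u}\right)^{(\beta-u)/(v-u)} .
\end{align*}
The exponent is larger than $1$, and
\[
a_{uv}(\beta)\ln M_{uv}^{\beta}(p)
=\frac{\ln p_{v}}{\beta-v}-\frac{\ln p_{u}}{\beta-u}.
\]
Along an increasing path $\pi$ from $1$ to $k$, both $\sum a_{uv}$ and
$\sum a_{uv}\ln M_{uv}^{\beta}$ telescope, to $a_{1k}$ and
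$a_{1k}\ln M_{1k}^{\beta}$ respectively. The weighted inequality of arithmetic
and geometric means therefore gives
\begin{equation}
\sum_{uv\in\pi}a_{uv}(\beta)M_{uv}^{\beta}(p)\geq
a_{1k}(\beta)M_{1k}^{\beta}(p), \label{eq:amgm}
\end{equation}
with equality exactly when $M_{uv}^{\beta}(p)=M_{1k}^{\beta}(p)$ for all
$uv\in\pi$.

Define $\lambda,\tau>0$ by $p_{1}=\lambda\tau$ and $p_{k}=\lambda\tau^{k}$, so
that $M_{1k}^{\beta}(p)=\lambda\tau^{\beta}$. If $p_{u}=\lambda\tau^{u}$, then
$M_{uv}^{\beta}(p)=\lambda\tau^{\beta}$ is equivalent to
$p_{v}=\lambda\tau^{v}$. Hence equality holds in (\ref{eq:amgm}) if and only if
$p_{v}=\lambda\tau^{v}$ at every vertex of $\pi$. We write
$x(\tau)=(\tau,\tau^{2},\dots,\tau^{k})$.

\emph{Linear independence.} Choose pairwise disjoint sets
$T_{e}\subset(k,\infty)$, $e\neq e_{0}$, with $k$ elements each. For
$e=uv\neq e_{0}$ put
\[
E_{e}(p)=\sum_{e':\,e\in\pi_{e'}}\ \sum_{\beta\in T_{e'}}
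a_{uv}(\beta)M_{uv}^{\beta}(p).
\]
We claim that the $n$ functions $\tau^{v}$, $1\leq v\leq k$, and
$E_{e}(x(\tau))$, $e\neq e_{0}$, are linearly independent on $(0,\infty)$.

Consider a vanishing linear combination in which $E_{e}$ has the coefficient
$\eta_{e}$. We have $M_{uv}^{\beta}(x(\tau))=\tau^{\beta}$, and distinct powers
of $\tau$ are independent. So the coefficients of the functions $\tau^{v}$
vanish, and for each $e'\neq e_{0}$
\begin{equation}
\sum_{e=uv\in\pi_{e'}}\eta_{e}
\left(\frac{1}{\beta-v}-\frac{1}{\beta-u}\right)=0 \label{eq:rational}
\end{equation}
for all $\beta\in T_{e'}$. Multiplied by $\prod_{v=1}^{k}(\beta-v)$, the left
side becomes a polynomial in $\beta$ of degree less than $k$ with $k$ roots.
Hence (\ref{eq:rational}) holds identically. The residue at $\beta=1$ shows that
$\eta_{e}=0$ for the first edge of $\pi_{e'}$. The residues at the subsequent
vertices show that consecutive edges have equal coefficients. Thus
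$\eta_{e'}=0$, and the claim is proved.

Consequently there are distinct numbers $\tau_{1},\dots,\tau_{n}>0$ such that
the vectors
\begin{equation}
\bigl(x(\tau_{j}),(E_{e}(x(\tau_{j})))_{e\neq e_{0}}\bigr),
\qquad 1\leq j\leq n, \label{eq:indep}
\end{equation}
are linearly independent.

\emph{The remaining edge.} Let $W\geq0$ be a smooth function on $(0,\infty)$
that vanishes exactly at the points $\tau_{j}^{k-1}$ and equals $1$ outside a
compact subset of $(0,\infty)$. For $\varepsilon>0$ put
\[
E_{e_{0}}(p)=\sum_{e'\neq e_{0}}\sum_{\beta\in T_{e'}}
a_{1k}(\beta)M_{1k}^{\beta}(p)-\varepsilon p_{1}W\Bigl(\frac{p_{k}}{p_{1}}\Bigr).
\]
For every edge $e=uv$ we have $E_{e}(p)=p_{u}g_{e}(p_{v}/p_{u})$. Here $g_{e}$
is a positive combination of powers with exponents larger than $1$, from which
$\varepsilon W$ is subtracted if $e=e_{0}$. Since $W''$ has compact support, we
can fix $\varepsilon$ so small that $g_{e}''>0$ for all $e$. Extend each $E_{e}$
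to $[0,\infty)^{V}$ as a perspective. On the set where all of them are finite,
put
\[
H=\sum_{e\neq e_{0}}E_{e}-E_{e_{0}} .
\]

On $(0,\infty)^{V}$, the function $H$ is the sum of
$\varepsilon p_{1}W(p_{k}/p_{1})$ and the differences between the two sides of
(\ref{eq:amgm}), taken over all paths $\pi_{e'}$ and all $\beta\in T_{e'}$.
Hence $H\geq0$ there, with equality exactly on the $n$ rays through the points
$x(\tau_{j})$.

Now let $p\neq0$ have a zero coordinate, and let all $E_{e}(p)$ be finite. Since
$g_{e}(t)/t\to\infty$ as $t\to\infty$, on each edge $uv$ the equality $p_{u}=0$
implies $p_{v}=0$. Every vertex lies on an increasing path from $1$ to $k$, so
$p_{1}>0$ and $p_{k}=0$. Then $E_{e_{0}}(p)=-\varepsilon p_{1}$, while the other
$E_{e}(p)$ are nonnegative. Hence $H(p)>0$.

\emph{Normalization.} Put
\[
x^{j}=w_{j}\tau_{j}^{-c}\,x(\tau_{j}),\qquad
\sigma=\sum_{j=1}^{n}x^{j},\qquad
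p_{v}^{j}=x_{v}^{j}/\sigma_{v}.
\]
The $p^{j}$ are the columns of a system, and they are positive and pairwise
nonproportional. Since $\sigma_{c}=1$, we have $p_{c}^{j}=w_{j}$. For $e=uv$
take the generator
\[
f_{e}(t)=\sigma_{u}\bigl(g_{e}(\sigma_{v}t/\sigma_{u})
-g_{e}(\sigma_{v}/\sigma_{u})\bigr).
\]
Then $F_{e}(q)$ differs from $E_{e}(\sigma q)$ by a constant multiple of
$q_{u}$, where $\sigma q$ denotes the coordinatewise product.

Suppose that a system with columns $q^{i}$ has the same divergence vector as the
system with columns $p^{j}$. Then
\begin{equation}
\sum_{i}\sigma q^{i}=\sum_{j}x^{j},\qquad
\sum_{i}E_{e}(\sigma q^{i})=\sum_{j}E_{e}(x^{j}) \label{eq:same}
\end{equation}
for all $e$. In particular $\sum_{i}H(\sigma q^{i})=0$, so each nonzero $q^{i}$
is a multiple of some $p^{j}$. Let the multiples of $p^{j}$ sum to
$\theta_{j}p^{j}$. By (\ref{eq:same}), homogeneity and the independence of the
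vectors (\ref{eq:indep}), every $\theta_{j}$ equals $1$.
\end{IEEEproof}

The freedom to prescribe $w$ lets us show that the gluing in
Lemma~\ref{lem:glue} cannot be done more economically.

\begin{theorem}
\label{th:lower}
If $G$ has no bridge, then
\[
N(G)=m+k-b,
\]
and this value is attained by smooth generators with $f_{e}''>0$. In general, if
$G$ has $\ell$ bridges, then
\[
m+k-b-\ell\leq N(G)\leq m+k-b.
\]
\end{theorem}

\begin{IEEEproof}
Only the lower bound remains to be proved. We start with one vertex of $B_{1}$
and add the blocks in order. For the graph constructed so far we maintain
generators, a point $y$ of the joint range, a number $N$, and a finite set $Z$
of vectors with positive entries, with the following property:

\emph{Every finite system with divergence vector $y$ has at least $N$ points,
and each of its nonzero columns is a multiple of an element of $Z$.}

At the start $y$ is the empty vector, $N=1$ and $Z=\{1\}$. Let the next block
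$B$ be attached at the vertex $c$, and rescale the elements $z\in Z$ so that
$z_{c}=1$. Below, $\gamma$ refers to the graph before $B$ is added.

If $B$ is a bridge, give it the generator $\phi_{2}$ and the value $0$. This
forces the new distribution to equal $P_{c}$, so the property persists with the
same $N$.

Otherwise let $n$ be the number $n_{i}$ that belongs to $B$. For each set
$S\subseteq Z\times\{1,\dots,n\}$ consider the affine space
\[
L_{S}=\Bigl\{\xi\in\mathbb{R}^{S}:
\sum_{(z,j)\in S}\xi(z,j)\gamma(z)=(\mathbf{1},y)\Bigr\},
\]
which may be empty. Let $A_{S}\subseteq\mathbb{R}^{n}$ be its image under the
map whose $j$th coordinate is $\sum_{z:(z,j)\in S}\xi(z,j)$. Since $z_{c}=1$,
each $A_{S}$ lies in the hyperplane of vectors with sum $1$. There are only
finitely many sets $S$. We can therefore choose a positive probability vector
$w$ that lies in no $A_{S}$ of dimension less than $n-1$.

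Apply Lemma~\ref{lem:rigid} to $B$, $c$ and $w$. Let $p^{1},\dots,p^{n}$ be the
resulting columns and $y'$ their divergence vector. By Lemma~\ref{lem:glue},
$(y,y')$ is in the joint range of the enlarged graph.

Take any finite system with the divergence vector $(y,y')$. The restriction of a
column to the old graph is either zero or positive in every entry, and the same
is true of its restriction to $B$. Both restrictions contain the entry at $c$.
Hence a nonzero column is positive, and it is determined up to a factor by a
pair $(z,j)$ such that its two restrictions are multiples of $z$ and $p^{j}$.
This provides the new finite set $Z$.

Let $S$ be the set of pairs that occur, and let $\xi(z,j)$ be the total
$P_{c}$-mass of the columns that belong to $(z,j)$. Then $\xi\in L_{S}$, and by
Lemma~\ref{lem:rigid} its image is $w$. By the choice of $w$,
\[
\dim L_{S}\geq\dim A_{S}=n-1 .
\]
On the other hand $\dim L_{S}=|S|-r$, where $r$ is the dimension of the span of
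the vectors $\gamma(z)$ that occur. By Carath\'eodory's theorem for cones,
$(\mathbf{1},y)$ is a nonnegative combination of $r$ of these vectors. So $y$ is
$r$-achievable, and $r\geq N$. The system therefore has at least
\[
|S|\geq N+n-1
\]
points, and the property persists with $N$ replaced by $N+n-1$.

Each bridge has $n_{i}-1=1$, so by (\ref{eq:count}) the final value of $N$ is
$m+k-b-\ell$.
\end{IEEEproof}

\begin{example}
For $m\geq2$ divergences between two distributions the optimal size is $m+1$.
This is also true for $m=1$, since one point gives only the value $0$. For the
triangle of Example~\ref{ex:triangle} the optimal size is $5$, and for a cycle
of length $k$ it is $2k-1$. If $k$ distributions are compared once in each
ordered pair, it is $k^{2}-1$.
\end{example}

\begin{remark}
We have not determined $N(G)$ for all graphs with bridges, and for these the
upper bound need not be attained. Let $G$ be a star with $m$ leaves, so that
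$m+k-b=m+1$, and direct all edges towards the center. Give the center the
distribution $Q=(1-\delta,\delta,0)$. As $s$ goes from $\delta$ to $1$, the
divergence $D_{f}((1-s,s,0),Q)$ moves continuously from $0$ to
$(1-\delta)f(0)+\delta f(1/\delta)$. The latter tends to $f(0)+f^{\ast}(0)$ as
$\delta\to0$, and this largest value is attained by $(0,0,1)$. Choosing $\delta$
small enough for all leaves shows that $N(G)\leq3$.
\end{remark}

\section{\label{sec:power}Alphabet sizes for power divergences}

We return to two distributions, and write $N(f_{1},\dots,f_{m})$ for the
smallest alphabet size on which the joint range of $D_{f_{1}}(P,Q),\dots,
D_{f_{m}}(P,Q)$ is attained. Call the generators \emph{independent} if no
nontrivial linear combination of them is affine. The counting of zeros below is
the classical argument from the theory of Chebyshev systems
\cite{KreinNudelman}.

\begin{proposition}
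\label{prop:zeros}
(a) For independent generators,
\[
N(f_{1},\dots,f_{m})\geq\lceil m/2\rceil+1 .
\]
(b) If the generators are $C^{2}$ and every nontrivial linear combination of
$f_{1}'',\dots,f_{m}''$ has at most $r$ zeros in $(0,\infty)$, then
\[
N(f_{1},\dots,f_{m})\leq\lfloor r/2\rfloor+2 .
\]
\end{proposition}

\begin{IEEEproof}
(a) The joint range is convex and contains $0$. Suppose that it lies in a
hyperplane $\sum_{i}\eta_{i}y_{i}=0$, and put $g=\sum_{i}\eta_{i}f_{i}$. The
binary pair with likelihood ratios $0<s<1<t$ gives
\[
(t-1)g(s)+(1-s)g(t)=0 .
\]
Thus $g(t)/(t-1)$ is constant for $t\neq1$, contrary to independence. So the
joint range has positive Lebesgue measure in $\mathbb{R}^{m}$.

The pairs on $n$ points with prescribed supports form an open subset of an
affine space of dimension at most $2n-2$. On this set each divergence is either
identically infinite or locally Lipschitz. If $2n-2<m$, the $n$-achievable
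points of $\mathbb{R}^{m}$ therefore form a null set.

(b) Let $y$ be in the joint range. By Lemma~\ref{lem:cone},
Lemma~\ref{lem:sweep} applies to $z=(1,1,y)$ and $\Gamma(s)=\gamma(s,1-s)$ on a
compact subinterval of $[0,1]$. It shows that $y$ is $n$-achievable, where $n$
is the number of distinct parameters used. These parameters are zeros of a
function
\[
\psi(s)=\kappa s+\kappa'(1-s)+\sum_{i=1}^{m}\eta_{i}F_{i}(s,1-s)
\]
that is continuous and nonnegative on an interval containing them, and whose
coefficients do not all vanish.

We may assume that $n\geq3$. Then some $\eta_{i}$ is nonzero, because a nonzero
affine function has at most one zero. The derivative $\psi'$ vanishes at the
$n-2$ inner parameters, which are local minima, and by Rolle's theorem it
vanishes in each of the $n-1$ gaps. Hence
\[
\psi''(s)=\frac{1}{(1-s)^{3}}\sum_{i=1}^{m}\eta_{i}
f_{i}''\Bigl(\frac{s}{1-s}\Bigr)
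\]
has at least $2n-4$ zeros in $(0,1)$. Thus $2n-4\leq r$.
\end{IEEEproof}

\begin{theorem}
\label{th:power}
For distinct real orders $\alpha_{1},\dots,\alpha_{m}$,
\[
N(\phi_{\alpha_{1}},\dots,\phi_{\alpha_{m}})=\lceil m/2\rceil+1 .
\]
As $f_{1},\dots,f_{m}$ run through all independent families, the values taken by
$N(f_{1},\dots,f_{m})$ are exactly the integers $n$ with
\[
\lceil m/2\rceil+1\leq n\leq m+1 .
\]
\end{theorem}

\begin{IEEEproof}
A nontrivial combination of the $m$ powers $t^{\alpha_{i}-2}$ has at most $m-1$
positive zeros. This follows by induction, dividing by one of the powers and
applying Rolle's theorem. Since
$\lfloor(m-1)/2\rfloor+2=\lceil m/2\rceil+1$, the first assertion follows from
Proposition~\ref{prop:zeros}.

By Theorem~\ref{th:upper} and Proposition~\ref{prop:zeros}(a), no value outside
the stated interval occurs. The case $m=1$ is now settled, so let $m\geq2$ and
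let $n$ be in the interval. Put
\[
U(t)=t\prod_{j=2}^{n}(t-j)^{2},\qquad g=U-U(1)+C\phi_{2}.
\]
Since $U''$ is bounded below on $(0,\infty)$, the function $g$ is a generator
for large $C$. Its degree is $2n-1>m$, so the $m$ generators
$\phi_{2},\dots,\phi_{m},g$ are independent. Nontrivial combinations of their
second derivatives are nonzero polynomials of degree at most $2n-3$.
Proposition~\ref{prop:zeros}(b) gives $N(\phi_{2},\dots,\phi_{m},g)\leq n$.

For the reverse inequality, take a pair $P\ll Q$ whose likelihood ratio takes
exactly the $n$ values $0,2,3,\dots,n$, each with positive $Q$-probability. Any
pair $P',Q'$ with the same divergences satisfies $P'\ll Q'$, because $D_{2}$ is
finite. Under $Q'$, its likelihood ratio $X$ has the same moments of orders
$0,\dots,m$ as the original one, and $\mathrm{E}[U(X)]=0$. Hence $X$ takes its
values in $\{0,2,3,\dots,n\}$. The moments of orders $0,\dots,n-1$ determine the
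probabilities of these values, and $n-1\leq m$. So all $n$ values occur, and the
alphabet has at least $n$ points.
\end{IEEEproof}

In particular, the joint range of any two power divergences consists of
$2$-achievable points, so no convex hull has to be taken. By
Proposition~\ref{prop:zeros}(b), the same holds for any two $C^{2}$ generators
with $f''>0$ and $g''/f''$ strictly monotone. For the triple
$(D_{-1},D_{1},D_{2})$ studied in \cite{Sason2026}, the bound of \cite{GSS} is
five points. It is shown in \cite{Sason2026} that three points, but not two,
suffice to approach the infimum of $D_{1}$ when the other two values are fixed
and positive. Theorem~\ref{th:power} shows that three points give the entire
joint range, and that they still do so when a fourth power divergence is added.

\begin{thebibliography}{99}

\bibitem{Csiszar}
I.~Csisz\'ar, ``Eine informationstheoretische Ungleichung und ihre Anwendung auf
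den Beweis der Ergodizit\"at von Markoffschen Ketten,'' \emph{Publ. Math. Inst.
Hungar. Acad. Sci.}, vol.~8, pp.~85--108, 1963.

\bibitem{Morimoto}
T.~Morimoto, ``Markov processes and the $H$-theorem,'' \emph{J. Phys. Soc.
Japan}, vol.~18, pp.~328--331, 1963.

\bibitem{AliSilvey}
S.~M. Ali and S.~D. Silvey, ``A general class of coefficients of divergence of
one distribution from another,'' \emph{J. Roy. Statist. Soc. Ser. B}, vol.~28,
pp.~131--142, 1966.

\bibitem{LieseVajda}
F.~Liese and I.~Vajda, ``On divergences and informations in statistics and
information theory,'' \emph{IEEE Trans. Inform. Theory}, vol.~52,
pp.~4394--4412, 2006.

\bibitem{Mironov}
I.~Mironov, ``R\'enyi differential privacy,'' in \emph{Proc. IEEE Computer
Security Foundations Symposium}, pp.~263--275, 2017.

\bibitem{HV2010}
P.~Harremo\"es and I.~Vajda, ``Joint range of $f$-divergences,''
arXiv:1001.4432, 2010.

\bibitem{HV2011}
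P.~Harremo\"es and I.~Vajda, ``On pairs of $f$-divergences and their joint
range,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, pp.~3230--3235, 2011.

\bibitem{GSS}
A.~Guntuboyina, S.~Saha, and G.~Schiebinger, ``Sharp inequalities for
$f$-divergences,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, pp.~104--121,
2014.

\bibitem{Sason2026}
I.~Sason, ``Relative entropy under ordered chi-squared constraints: Sharp bounds
and extremizers,'' arXiv:2611.24607, 2026.

\bibitem{Sason2016}
I.~Sason, ``On the R\'enyi divergence, joint range of relative entropies, and a
channel coding theorem,'' \emph{IEEE Trans. Inform. Theory}, vol.~62,
pp.~23--34, 2016.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed. Berlin: Springer, 2017.

\bibitem{Richter}
H.~Richter, ``Parameterfreie Absch\"atzung und Realisierung von
Erwartungswerten,'' \emph{Bl. Deutsch. Ges. Versicherungsmath.}, vol.~3,
pp.~147--162, 1957.

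\bibitem{Fenchel}
W.~Fenchel, ``\"Uber Kr\"ummung und Windung geschlossener Raumkurven,''
\emph{Math. Ann.}, vol.~101, pp.~238--252, 1929.

\bibitem{Eggleston}
H.~G. Eggleston, \emph{Convexity}. Cambridge University Press, 1958.

\bibitem{diDio}
P.~J. di~Dio and K.~Schm\"udgen, ``The multidimensional truncated moment
problem: Carath\'eodory numbers,'' arXiv:1703.01494, 2017.

\bibitem{LEC}
A.~Lempel, S.~Even, and I.~Cederbaum, ``An algorithm for planarity testing of
graphs,'' in \emph{Theory of Graphs (Rome, 1966)}, pp.~215--232. New York:
Gordon and Breach, 1967.

\bibitem{KreinNudelman}
M.~G. Krein and A.~A. Nudel'man, \emph{The Markov Moment Problem and Extremal
Problems}. Providence: American Mathematical Society, 1977.

\end{thebibliography}

\end{document}
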